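\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[An adelic Mordell--Weil theorem]
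      {An adelic Mordell--Weil theorem for cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, on any smooth cubic surface over a number field, finitely
many rational points generate by secants a set which is adelically dense
in the set of all rational points. This answers a topological form of
Manin's Mordell--Weil problem. It rests on a rigidity theorem, valid over
every field of characteristic zero: a Zariski dense set that is closed
under secants determines a subfield over which the surface is defined,
and it is closed under all tangent constructions over that subfield. Over
number fields, such sets satisfy an analogue of the strong approximation
theorem for Zariski dense subgroups.
\end{abstract}
\maketitle
\thispagestyle{empty}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A line through two rational points of a cubic surface meets the surface
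in a third rational point, unless it lies on the surface. For a smooth
plane cubic over a number field, the Mordell--Weil theorem implies that
this process yields every rational point from finitely many.
Manin~\cite{Manin,ManinMW} asked whether the same is true of smooth cubic
surfaces. The question concerns almost all cubic surfaces that are
locally soluble over $\QQ$, since Browning and Zanoli~\cite{BZ} have
shown that almost all of these have a rational point. Our aim is to give
an answer in the adelic topology, for every smooth cubic surface.

We begin with some terminology. Let $V\subset\PP^3$ be a smooth cubic
surface over a field $K$ of characteristic zero. If $x,y\in V(K)$ are
distinct and the line $xy$ does not lie on $V$, we write $x\circ y$ for
the third point in which it meets $V$, counted with multiplicity. A set
$S\subset V(K)$ is \emph{secant-closed} if $x\circ y\in S$ for all such
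$x,y\in S$. The smallest secant-closed set containing $\Sigma$ is denoted
by $\langle\Sigma\rangle$. Only lines through two distinct points already
constructed may be drawn, so that each step produces a single point.

Our main result is the following.

\begin{theorem}\label{thm:MW}
Let $V$ be a smooth cubic surface over a number field $k$. Then there is
a finite set $\Sigma\subset V(k)$ such that $\langle\Sigma\rangle$ and
$V(k)$ have the same closure in $V(\Ad_k)=\prod_vV(k_v)$.
\end{theorem}

There is a second and more generous way of producing points. For a
subfield $k\subset K$ over which $V$ is defined, we say that
$S\subset V(k)$ is \emph{tangent-closed over $k$} if $z\in S$ whenever
$x\in S$ and $\ell\cdot V=2x+z$ for a $k$-line $\ell\not\subset V$. For
general $x$ this supplies, in one step, all the $k$-points of the nodal
cubic cut out by the tangent plane at $x$. The group attached to that
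curve is not finitely generated, and so these points cannot be recovered
from finitely many of them by drawing secants in their plane. It turns
out that they are recovered once one is allowed to leave the plane.

\begin{theorem}\label{thm:field}
Let $V$ be a smooth cubic surface over a field $K$ of characteristic
zero, and let $S\subset V(K)$ be secant-closed and Zariski dense. Then
there is a subfield $k\subset K$ such that, after a linear change of
coordinates, $V$ is defined over $k$, the set $S$ is contained in $V(k)$,
and $S$ is tangent-closed over $k$.
\end{theorem}

We shall see that $k$ is determined by $S$, and we call it the
\emph{field of $S$}. It plays the part of the trace field of a Zariski
dense subgroup of a simple algebraic group. The next result corresponds
to the strong approximation theorems of Matthews, Vaserstein and
Weisfeiler~\cite{MVW,Weisfeiler} for such subgroups.

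\begin{theorem}\label{thm:open}
In the setting of Theorem~\ref{thm:field}, suppose that the field $k$ of
$S$ is a number field. Then the closure of $S$ in $V(\Ad_k)$ is open.
\end{theorem}

Over $\QQ$ there are no proper subfields, and four general points already
generate a Zariski dense set.

\begin{corollary}\label{cor:four}
Let $V$ be a smooth cubic surface over $\QQ$. There is a dense Zariski
open set $U\subset V^4$ such that, for any $(x_1,\dots,x_4)\in U(\QQ)$,
the set $S=\langle x_1,\dots,x_4\rangle$ is tangent-closed over $\QQ$. It
contains $\gg_S B^{2/3}$ points of height at most $B$, for large $B$, and
it surjects onto $V(\ZZ/q\ZZ)$ for every $q$ coprime to a suitable
positive integer.
\end{corollary}

Theorem~\ref{thm:field} also shows that it is immaterial whether tangents
are permitted in Manin's question.

\begin{corollary}\label{cor:equiv}
Let $V$ be a smooth cubic surface over a finitely generated field $K$ of
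characteristic zero. If $V(K)$ is generated by a finite set using secants
and tangents, then it is generated by a finite set using secants alone.
\end{corollary}

This applies, for instance, when $V$ contains two skew $K$-lines, since
Siksek~\cite{Siksek} has shown that one point then generates $V(K)$ by
secants and tangents. Earlier, Kanevsky and Manin~\cite{KM} had obtained
finite generation for certain birationally trivial surfaces, using a
modified composition law. In the case $S=V(k)$, Theorem~\ref{thm:open} is
essentially the theorem of Swinnerton-Dyer~\cite{SD} that a smooth cubic
surface with a rational point satisfies weak approximation away from
finitely many places. The new feature here is that $S$ is not assumed to
contain the rational points of any curve. The idea of extracting a field
from the group laws of two tangent sections, compared along a pencil of
planes, is due to Manin~\cite{ManinRec}. He uses it to reconstruct the
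ground field from the full set $V(K)$, whereas we must show that a field
is present in an arbitrary dense secant-closed set.

We should be clear about what is not proved. We do not decide whether
$\langle\Sigma\rangle=V(k)$ can always be achieved. Nor do we identify
the closure of $V(k)$ with the Brauer--Manin set, as predicted by
Colliot-Th\'el\`ene and Sansuc~\cite{CTS}, and we obtain no new case of
the Hasse principle.

The exceptional primes in Corollary~\ref{cor:four} really do depend on
$S$. To see this, take the surface $X_0^3+2X_1^3+X_2^3+X_3^3=0$, the
point $e=(0:0:1:-1)$, and any prime $p$ modulo which $2$ is not a cube.
Every tangent line at $e$ over $\FF_p$ meets the reduced surface in $3e$.
Hence the rational points congruent to $e$ modulo $p$ form a
secant-closed set, and Theorem~\ref{thm:open}, applied to $V(\QQ)$, shows
that it is Zariski dense.

\subsection*{Outline of the argument}

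For general $x\in S$, consider the set $D_x$ of tangent lines at $x$ whose
residual point lies in $S$. This is a subset of a projective line, and it
is an orbit under an infinite subgroup of a one-dimensional torus. In
Section~\ref{sec:plane} we show that $D_x$ and $D_y$ agree, up to a
finite set, when both are viewed in the pencil of planes through $x$ and
$y$. Thus $D_x$ is almost invariant under subgroups of many different
tori.

In Section~\ref{sec:pencil} we combine two of these to produce a
translation. The translations almost preserving $D_x$ form a module over
a ring $R$, and the fraction field of $R$ is the field $k$ in
Theorem~\ref{thm:field}. The main difficulty is to prove that $R=k$. Two
tori do not suffice for this, since the rational points in a small
$p$-adic disc can be an orbit for both. In Section~\ref{sec:field} we let
$y$ approach the tangent plane at $x$, so that its torus degenerates.
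This yields a rational function which vanishes at the origin but takes
unit values on almost all of $R$, and that forces $R$ to be a field.

Once $S$ is known to contain the rational points of two tangent sections,
we can use weak approximation on $\PP^1$ to move around $V(\Ad_k)$. This
is carried out in Section~\ref{sec:adelic}, and the remaining deductions
are made in Section~\ref{sec:deduction}.

\subsection*{Notation}

We write $T_x$ for the tangent plane to $V$ at $x$ and put
$C_x=V\cap T_x$. Recall that $x\mapsto T_x$ is a finite morphism. A line
is \emph{transversal} if it meets $V$ in three distinct geometric points.
A general line through any given $x\in V$ is transversal, and
$t_x\colon y\mapsto x\circ y$ is a birational involution of $V$, which is
a local isomorphism at $y$ when $xy$ is transversal.

Let $V^\circ$ be the dense open set of points $x$ which lie on none of
the $27$ lines and at which $C_x$ has an ordinary node. We put
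$S^\circ=S\cap V^\circ$. For $x\in V^\circ$ the curve $C_x$ is
geometrically integral. If $P_x\cong\PP^1$ is the pencil of tangent lines
at $x$, then
\[
 \ell\cdot V=2x+\tau_x(\ell)
\]
defines the normalisation $\tau_x\colon P_x\to C_x$. The set
$A_x=\tau_x^{-1}(x)$ consists of the two asymptotic lines. Any finite
amount of data is defined over a field that embeds in $\CC$, and we shall
occasionally use this to argue with limits.

\section{Composition on plane sections}\label{sec:plane}

Let $E$ be a geometrically integral plane section of $V$, with smooth
locus $E^{\sm}$. We identify $E^{\sm}$ with $\Pic^1(E)$ and write $h$ for
the class of a line section. Then $x\circ y=h-x-y$ for distinct
$x,y\in E^{\sm}$, while the residual point of the tangent to $E$ at $x$
is
\[
 x^*=h-2x.
\]

\begin{lemma}\label{lem:words}
Let $S\subset V(K)$ be secant-closed and put $S_E=S\cap E^{\sm}$.
\begin{enumerate}
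\item[(i)] If $\#S_E\geq8$, then $S_E$ is a coset of a subgroup of
$\Pic^0(E)$.
\item[(ii)] If $x,y,z\in S_E$ are distinct and $2(x+y+z-h)\neq0$, then
$x^*\in S_E$.
\item[(iii)] If $x,x^*,y\in S_E$ are distinct, then $y^*\in S_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $a,b,c,w\in S_E$, we have
\[
 a+b-c=(((a\circ w)\circ c)\circ b)\circ w,
\]
provided that each composition involves distinct points. The first three
compositions each exclude one value of $w$. The last excludes the
solutions of $2w=h-a-b+c$, of which there are at most four. Thus $S_E$ is
stable under $(a,b,c)\mapsto a+b-c$ if $\#S_E\geq8$, which proves (i).

For (ii), we note that $(x\circ y)\circ(x\circ z)=2x+y+z-h$. By
hypothesis this differs from $y\circ z=h-y-z$, and composing the two
gives $h-2x$. For (iii), apply (ii) to the triple $y,x,x^*$. This gives
the result unless $2(y-x)=0$, in which case $y^*=x^*$.
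\end{proof}

We shall need the following fact about secants joining two curves.

\begin{lemma}\label{lem:dominant}
Let $C=V\cap\pi$ be a geometrically integral plane section, and let
$C'\subset V$ be a geometrically integral curve which is neither a line
nor contained in $\pi$. Then $(a,b)\mapsto a\circ b$ is a dominant
rational map $C\times C'\dashrightarrow V$.
\end{lemma}

\begin{proof}
We work over $\overline K$. The curve $C'$ cannot lie in $T_a$ for all
$a\in C$, since it is not a line. The curve $C$ cannot lie in $T_b$ for
all $b\in C'$, since it spans $\pi$. Hence $ab$ is transversal for
general $(a,b)\in C\times C'$.

Put $c=a\circ b$, and let $m_a$ and $m_b$ be the tangent lines to $C$ at
$a$ and to $C'$ at $b$. The two partial derivatives of our map are
non-zero. They point along the lines in which $T_c$ meets the plane
spanned by $m_a,b$ and the plane spanned by $m_b,a$, respectively. Both
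planes contain $ab$, which does not lie in $T_c$. So if the derivatives
are proportional, then the planes coincide and $m_a$ meets $m_b$. Were
this to happen for general $(a,b)$, all tangent lines to $C$ would pass
through the point $m_b\cap\pi$. This is impossible in characteristic
zero.
\end{proof}

From now until the end of Section~\ref{sec:field}, we fix a set
$S\subset V(K)$ which is secant-closed and Zariski dense. For
$x\in S^\circ$, put
\[
 D_x=\{\ell\in(P_x\setminus A_x)(K):\tau_x(\ell)\in S\}.
\]
Let $W\subset V^\circ\times V\times V$ be the open set of triples
$(x,y,z)$ which span a plane $\pi$, such that $y\notin T_x$, the curve
$V\cap\pi$ is smooth, $x$ is not one of its flexes, and
$2(x+y+z-h)\neq0$ on it. By Bertini's theorem, $W$ has non-empty fibre
above every $x\in V^\circ$. Lemma~\ref{lem:words}(ii) shows that
\begin{equation}\label{eq:W}
 (x,y,z)\in W\cap S^3\quad\Longrightarrow\quad\pi\cap T_x\in D_x.
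\end{equation}
Since $S$ is dense, it follows that $D_x$ is infinite. The group
$\Pic^0(C_x)$ acts on $P_x$ as the torus $G_x\subset\Aut(P_x)$ which
fixes both points of $A_x$. By Lemma~\ref{lem:words}(i), therefore,
\begin{equation}\label{eq:orbit}
 D_x\text{ is an orbit of an infinite subgroup }H_x\subset G_x(K).
\end{equation}

We next compare these sets at different points. Suppose that
$x,y\in V^\circ$ and that $xy$ is transversal. Intersecting with $T_x$
and $T_y$ identifies the pencil of planes through $xy$ with both $P_x$
and $P_y$. We obtain an isomorphism
\[
 \theta=\theta_{x,y}\colon P_y\to P_x,
\]
which sends $m$ to the line joining $x$ to the point $m\cap T_x$. We say
that $y$ is a \emph{partner} of $x$ if, in addition,
$\theta(A_y)\cap A_x=\emptyset$. This relation is symmetric.

\begin{lemma}\label{lem:limit}
Suppose that $K=\CC$. Let $x\in V^\circ$ and $\delta\in P_x\setminus A_x$,
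and assume that $y_0=\tau_x(\delta)$ is not a flex of $C_x$. If
$y\in V^\circ$ tends to $y_0$, with $xy$ transversal, then both points of
$\theta_{x,y}(A_y)$ tend to $\delta$.
\end{lemma}

\begin{proof}
Any limit of lines $m\in A_y$ has contact of order at least three with
$V$ at $y_0$. It cannot lie in $T_x$, because $y_0$ is a smooth point of
the integral curve $C_x$ and is not a flex. Hence $m\cap T_x$ tends to
$y_0$, and $\theta(m)$ tends to the line $xy_0=\delta$.
\end{proof}

In particular, over any $K$, the partners of a given $x\in V^\circ$ form
a dense open subset of $V$.

\begin{lemma}\label{lem:compare}
If $x,y\in S^\circ$ are partners, then $D_x$ and $\theta(D_y)$ differ by
a finite set.
\end{lemma}

\begin{proof}
All but finitely many planes $\pi\supset xy$ cut out a smooth curve on
which neither $x$ nor $y$ is a flex. On such a curve we have
$x^*=\tau_x(\pi\cap T_x)$ and $y^*=\tau_y(\pi\cap T_y)$. Moreover
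$x^*\neq y$ and $y^*\neq x$, since $xy$ is transversal.
Lemma~\ref{lem:words}(iii) now shows that $x^*\in S$ if and only if
$y^*\in S$.
\end{proof}

\section{A group acting on the pencil}\label{sec:pencil}

For $x\in S^\circ$, let $\Gamma_x$ be the group of $K$-automorphisms $g$
of $P_x$ such that $g(D_x)$ and $D_x$ differ by a finite set. It contains
$H_x$. By Lemma~\ref{lem:compare}, it equals
$\theta\Gamma_y\theta^{-1}$ for any partner $y\in S^\circ$, and so it
also contains $\theta H_y\theta^{-1}$.

Given $\ell\in D_x$, let $M\subset K^\times$ be the group of derivatives
at $\ell$ of those elements of $\Gamma_x$ which fix $\ell$. It does not
depend on $\ell$, by~\eqref{eq:orbit}. It is the same for $x$ as for any
partner $y\in S^\circ$, since $D_x$ meets $\theta(D_y)$. As any two
points of $S^\circ$ have a common partner in $S^\circ$, the group $M$
depends only on $S$. We put
\[
 R=\ZZ[M]\subset K,\qquad k=\operatorname{Frac}R.
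\]
Note that $M\subset R^\times$. If $t$ is a coordinate on $P_x$ for which
$\infty\in D_x$, then $M$ is the set of $\lambda$ occurring in the
elements $t\mapsto\lambda t+\mu$ of $\Gamma_x$.

Let $y\in S^\circ$ be a partner of $x$, and take a coordinate for which
$\infty\in D_x\cap\theta(D_y)$. Let
\[
 f_x(t)=t^2+b_xt+c_x,\qquad f_y(t)=t^2+b_yt+c_y
\]
be the polynomials whose roots are $A_x$ and $\theta(A_y)$. They are
coprime. The element of $G_x$ sending $\infty$ to $q$ is
\begin{equation}\label{eq:torus}
 g_q(t)=\frac{qt-c_x}{t+q+b_x}=q-\frac{f_x(q)}{t+q+b_x},
\end{equation}
and it belongs to $H_x$ when $q\in D_x$. Suppose that $q\neq\infty$ lies
in $D_x\cap\theta(D_y)$. On following $g_q$ by the inverse of the
corresponding element of $\theta H_y\theta^{-1}$, we find that $\Gamma_x$
contains
\begin{equation}\label{eq:affine}
 \gamma_q(t)=\lambda(q)(t+q+b_x)-q-b_y,
 \qquad\text{where}\quad\lambda(q)=\frac{f_y(q)}{f_x(q)}\in M.
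\end{equation}

Call a subset of $K$ \emph{small} if it is contained in finitely many
cosets of $\ZZ$. We record two observations about this notion.
\begin{enumerate}
\item[(a)] No non-zero ideal of $R$ is small. Indeed, a small additive
subgroup is cyclic, so that $R$ would be cyclic and hence equal to $\ZZ$.
But $M$ is infinite, by~\eqref{eq:affine}.
\item[(b)] If $g$ is a M\"obius transformation with
$g(\infty)\neq\infty$, then $g(\ZZ)$ has finite intersection with every
small set. Indeed, after embedding the coefficients of $g$ in $\CC$, the
distinct numbers $g(n)$ converge as $|n|\to\infty$. Thus infinitely many
of them cannot have integral differences.
\end{enumerate}

\begin{lemma}\label{lem:coordinate}
For each $x\in S^\circ$ there is a coordinate on $P_x$ in which
\[
 \ZZ\cup\{\infty\}\subset D_x\subset k\cup\{\infty\}
\]
and $R\setminus D_x$ is small.
\end{lemma}

\begin{proof}
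Keep the notation above. We first claim that the maps $\gamma_q$ do not
all commute. Otherwise, the finite fixed point $t_0$ of one with
$\lambda(q)\neq1$ would be fixed by all of them, whence
\[
 f_y(q)(t_0+q+b_x)=f_x(q)(t_0+q+b_y)
\]
for infinitely many $q$. This is impossible for coprime quadratics $f_x$
and $f_y$.

Taking a commutator, we obtain a non-trivial translation in $\Gamma_x$.
After scaling the coordinate we may assume that it is $t\mapsto t+1$. The
translations in $\Gamma_x$ form an additive group which is stable under
multiplication by $M$. Hence $\Gamma_x$ contains $t\mapsto t+r$ for every
$r\in R$.

Since $D_x+1$ and $D_x$ differ by a finite set, all but finitely many
cosets of $\ZZ$ are either contained in $D_x$ or disjoint from it. As
$D_x$ is infinite, it meets some coset $q_0+\ZZ$ in an infinite set. The
same is then true of $q_0+r+\ZZ$, for every $r\in R$. Thus all but
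finitely many of the cosets of $\ZZ$ in $q_0+R$ are contained in $D_x$.
By (a) there is at least one such coset. After translating the
coordinate, we may therefore assume that $\ZZ\subset D_x$ and that
$R\setminus D_x$ is small. We now take $f_x$ and $f_y$ with respect to
this coordinate.

Suppose that $q+\ZZ\subset D_x$. By~\eqref{eq:affine} we have
$\lambda(q+n)\in k$ for all but finitely many $n\in\ZZ$, so that the
rational function $\lambda(q+t)$ belongs to $k(t)$. Its monic denominator
$f_x(q+t)$ then lies in $k[t]$, and in particular $2q+b_x\in k$. The case
$q=0$ gives $f_x\in k[t]$, and it follows that $q\in k$ in general. We
have proved that $D_x\setminus(k\cup\{\infty\})$ is small.

Finally, suppose that this last set contains a point $q$. For $n\in\ZZ$
the point $g_q(n)$ lies in $D_x$. It does not lie in $k\cup\{\infty\}$,
because $g_q(n)=g_n(q)$ by~\eqref{eq:torus}, and $g_n$ is defined over
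$k$. This contradicts (b).
\end{proof}

We can now descend the surface.

\begin{lemma}\label{lem:descent}
After a linear change of coordinates, $V$ is defined over $k$ and
$S\subset V(k)$.
\end{lemma}

\begin{proof}
Choose $x_0,\dots,x_4\in S$ in general linear position, such that every
ordered triple of distinct points among them lies in $W$. Take
coordinates in which $x_0,\dots,x_3$ are the coordinate points and
$x_4=(1:1:1:1)$. Let $V'\subset V$ be the open set of
$z=(z_0:\dots:z_3)$ with non-zero coordinates, such that
$(x_i,x_j,z)\in W$ for all distinct $i,j\leq3$. It contains $x_4$ and so
is dense.

Let $z\in S\cap V'$ and let $\{i,j,l,m\}=\{0,1,2,3\}$. The planes through
$x_ix_j$ have equations $X_l=sX_m$. Those containing $x_l$, $x_m$, $x_4$
and $z$ have parameters
\[
 s=\infty,\quad0,\quad1,\quad z_l/z_m.
\]
Intersection with $T_{x_i}$ is an isomorphism from this pencil to
$P_{x_i}$, and~\eqref{eq:W} shows that it takes all four planes into
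$D_{x_i}$. By Lemma~\ref{lem:coordinate}, cross-ratios of points of
$D_{x_i}$ lie in $k$. Hence $z_l/z_m\in k$.

Thus $S\cap V'\subset\PP^3(k)$. Since $V$ is the only cubic surface
containing this set, it is defined over $k$. Given any $z\in S$, we may
choose $a\in S\cap V'$ such that $az$ is transversal and
$a\circ z\in V'$. Then $z=a\circ(a\circ z)\in V(k)$.
\end{proof}

It follows that $D_x\subset P_x(k)$ for all $x\in S^\circ$. The
coordinates in Lemma~\ref{lem:coordinate} are therefore defined over $k$,
as $0,1,\infty\in D_x$.

\section{Closure under tangents}\label{sec:field}

We come now to the key step.

\begin{proposition}\label{prop:field}
We have $R=k$.
\end{proposition}

\begin{proof}
Fix $x\in S^\circ$. Choose distinct $\ell,\delta\in D_x$ such that the
point $y_0=\tau_x(\delta)\in S$ is not a flex of $C_x$. Take a coordinate
on $P_x$, defined over $k$, in which $\ell=\infty$ and $\delta=0$. Let
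$V''$ be the set of partners $y$ of $x$ such that
$\ell,\delta\notin\theta(A_y)$, and such that the planes joining $y$ to
$\ell$ and to $\delta$ cut out smooth curves. A general plane through
either of these lines cuts out a smooth curve, by Bertini's theorem, and
a general point of that curve is not a flex. Hence $V''$ is open and
dense.

With $f_x$ and $f_y$ as in Section~\ref{sec:pencil}, the formula
\[
 \Lambda(y)=\frac{f_y(0)}{f_x(0)}
\]
defines an invertible regular function on $V''$ over $k$. If
$y\in S\cap V''$, then Lemma~\ref{lem:words}(iii) shows that
$\ell,\delta\in\theta(D_y)$. We deduce from~\eqref{eq:affine} that
\begin{equation}\label{eq:unit}
 \Lambda(y)\in R^\times\qquad(y\in S\cap V'').
\end{equation}

We proceed to construct a rational curve through $y_0$ which carries many
points of $S$. Choose $w\in S^\circ$ with $y_0\notin T_w$. The line
joining $y_0$ to a general point $b\in C_w$ is then transversal: we have
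$b\notin T_{y_0}$ since $T_{y_0}\neq T_w$, and the condition
$y_0\notin T_b$ holds at $b=w$. So $t_{y_0}(C_w)$ is a curve which is not
contained in $T_w$. It is not a line, since it projects from $y_0$ onto
$C_w$. By Lemma~\ref{lem:dominant}, the map
\[
 C_w\times C_w\dashrightarrow V,\qquad(a,b)\mapsto a\circ(b\circ y_0)
\]
is dominant.

Give $P_w$ the coordinate in Lemma~\ref{lem:coordinate}. For all but
finitely many $s\in\ZZ$, the line joining $\tau_w(s)$ to $y_0$ is
transversal, and the curve
\[
 y(r)=\tau_w(s+r)\circ(\tau_w(s)\circ y_0)
\]
meets $V''$. Fix such an $s$. Then $y(0)=y_0$, and $y(r)\in S\cap V''$
for all $r\in R$ outside a small set. Put
\[
 F(r)=\Lambda(y(r))\in k(r).
\]
By~\eqref{eq:unit} we have $F(r)\in R^\times$ for all $r\in R$ outside a
small set. On the other hand, Lemma~\ref{lem:limit} shows that both roots
of $f_{y(r)}$ tend to $0$ with $r$. Thus $F$ vanishes at $r=0$, and on
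clearing denominators we may write
\[
 F(r)=\frac{rN_1(r)}{d+rN_2(r)},
\]
with $N_1,N_2\in R[r]$ and $0\neq d\in R$.

Suppose that $R$ has a non-zero maximal ideal $\fm$. By (a), the ideal
$d\fm$ is not small. So there exists $m\in\fm$ for which the denominator
above is non-zero at $r=dm$ and $F(dm)\in R^\times$. But then
\[
 F(dm)\bigl(1+mN_2(dm)\bigr)=mN_1(dm)\in\fm,
\]
although neither factor on the left lies in $\fm$. This contradiction
shows that $R$ is a field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
In view of Lemma~\ref{lem:descent}, it remains to prove that $S$ is
tangent-closed over $k$. First let $x\in S^\circ$, and use the coordinate
in Lemma~\ref{lem:coordinate}. Then $k\setminus D_x$ is small, by
Proposition~\ref{prop:field}. A non-trivial $g\in G_x(k)$ does not fix
$\infty$, and so (b) provides an integer $n$ with $g(n)\in D_x$. Since
$n\in D_x$ and $G_x$ acts freely on $P_x\setminus A_x$, we obtain
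$g\in H_x$. Hence
\begin{equation}\label{eq:all}
 D_x=(P_x\setminus A_x)(k)\qquad(x\in S^\circ).
\end{equation}

Now let $x\in S$ be arbitrary, and let $\ell\not\subset V$ be a $k$-line
with $\ell\cdot V=2x+z$. We may suppose that $z\neq x$. A general plane
through $\ell$ cuts out a smooth curve. Thus we can choose
$y\in S^\circ$ such that the plane spanned by $\ell$ and $y$ cuts out a
smooth curve $E$, on which $x$, $y$ and $y^*$ are distinct. The tangent
to $E$ at $y$ is defined over $k$, so that $y^*\in S$ by~\eqref{eq:all}.
Lemma~\ref{lem:words}(iii) gives $z=x^*\in S$.
\end{proof}

For any field $k$ as in Theorem~\ref{thm:field}, the
identity~\eqref{eq:all} holds. Thus $k$ is generated by the cross-ratios
of points of $D_x$, for any one $x\in S^\circ$. In particular it is
determined by $S$.

\section{Approximation by secants}\label{sec:adelic}

In this section $V$ is defined over a number field $k$, and
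$S_0\subset V(k)$ is Zariski dense, secant-closed and tangent-closed over
$k$. Our goal is the following result.

\begin{proposition}\label{prop:cover}
There is a finite cover of $V(\Ad_k)$ by open sets $\cW$ with the
following property. If $S_0\subset S\subset V(k)$, where $S$ is
secant-closed and meets $\cW$, then the closure of $S$ contains $\cW$.
\end{proposition}

Fix distinct $x,y\in S_0^\circ$. Then $T_x\neq T_y$, since $x$ is the
only singular point of $C_x$. Put
$Y=P_x\times P_y\cong\PP^1\times\PP^1$, and define rational maps
$\phi\colon Y\dashrightarrow V$ and
$\psi\colon Y\times Y\dashrightarrow V$ by
\[
 \phi(\ell,m)=\tau_x(\ell)\circ\tau_y(m),\qquad
 \psi(u,u')=\phi(u)\circ\phi(u').
\]
By Lemma~\ref{lem:dominant}, the map $\phi$ is dominant, and hence
generically finite.

\begin{lemma}\label{lem:fibres}
There are dense open sets $Z\subset Y\times Y$ and $V_1\subset V$ such
that $\psi\colon Z\to V_1$ is a smooth surjective morphism with
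geometrically irreducible fibres, and $\psi(Z(k))\subset S_0$.
\end{lemma}

\begin{proof}
Let $Z_0$ be the dense open set of $(u,u')$ for which the three lines
used to define $\psi(u,u')$ are transversal, and $\phi$ is \'etale at $u$
and $u'$. Then $\psi$ is smooth on $Z_0$, and $\psi(Z_0(k))\subset S_0$.
It suffices to prove that the fibre of $Z_0$ above a general
$z\in V(\overline k)$ is irreducible.

Let $L$ be the Galois closure of $\overline k(Y)$ over $\overline k(V)$,
and let $\Delta\subset V_{\overline k}$ be its branch curve. We may
assume that $z$ lies neither on $\Delta$ nor on a line. Then $t_z$
extends to an automorphism of the blow-up $\widetilde V$ of
$V_{\overline k}$ at $z$, namely the Geiser involution. Choose a point
$b$ on each component of $\Delta$. Since $t_b$ is birational, we may also
assume that $t_z(b)=t_b(z)\notin\Delta$ for each of them. Thus $\Delta$
and $t_z(\Delta)$ have no common component.

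On $\widetilde V$, the Galois extension $L$ is branched only along
$\Delta$, and its transform $L'$ under $t_z$ is branched only along
$t_z(\Delta)$. By purity of the branch locus, $L\cap L'$ gives an \'etale
cover of $\widetilde V$. This is trivial, since $\widetilde V$ is a
smooth projective rational surface. Hence $L$ and $L'$ are linearly
disjoint, and the fibre product of $\phi$ and $t_z\phi$ is irreducible
above the generic point of $V_{\overline k}$.

The fibre of $Z_0$ above $z$ is an open subset of this fibre product. It
is \'etale over $V_{\overline k}$ via $(u,u')\mapsto\phi(u)$, so that each
of its components dominates $V_{\overline k}$. It is therefore
irreducible.
\end{proof}

For each place $v$, put
\[
 \Omega_v=\psi(Z(k_v)).
\]
This is a non-empty open subset of $V(k_v)$. By weak approximation on
$(\PP^1)^4$, any points of $\Omega_v$, prescribed at finitely many
places, can be simultaneously approximated by a point of $S_0$.

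We say that $s,s'\in V(k_v)$ are \emph{linked} if there exists
$c\in V(k_v)$ such that the lines $cs$ and $cs'$ are transversal, and
both $c\circ s$ and $c\circ s'$ lie in $\Omega_v$.

\begin{lemma}\label{lem:linked}
For every $v$, each point of $V(k_v)$ has a neighbourhood in which any
two points are linked. For all but finitely many $v$, any two points of
$V(k_v)$ are linked.
\end{lemma}

\begin{proof}
Let $z\in V(k_v)$. Since $\Omega_v$ is Zariski dense, it contains a point
$a$ for which $az$ is transversal. Put $c=a\circ z$. For all $s$
sufficiently near $z$, the line $cs$ is transversal and $c\circ s$ is
near $a$. This proves the first assertion.

For the second, spread everything out over the ring of $T$-integers of
$k$, for a large finite set $T$ of places. We obtain a smooth cubic
surface $\cV$, an open subscheme $\cV_1\subset\cV$, and a smooth
surjective morphism $\cZ\to\cV_1$ with geometrically irreducible fibres.
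The Lang--Weil estimate~\cite{LW} is uniform in families of finite type.
After enlarging $T$, it shows that $\cZ(\FF_v)\to\cV_1(\FF_v)$ is
surjective for $v\notin T$. Hensel's lemma then gives
\begin{equation}\label{eq:Omega}
 \cV_1(\cO_v)\subset\Omega_v\qquad(v\notin T).
\end{equation}

Let $\cU\subset\cV^3$ be the open set of $(s,s',c)$ such that $cs$ and
$cs'$ are transversal lines and $c\circ s,c\circ s'\in\cV_1$. The
projection $(s,s',c)\mapsto(s,s')$ from $\cU$ to $\cV^2$ is surjective on
the generic fibre, because $t_s$ is birational for every $s$. After
enlarging $T$ again, it is surjective. Its fibres are dense open subsets
of smooth cubic surfaces, and so a further application of the Lang--Weil
estimate allows us to assume that it is surjective on $\FF_v$-points for
$v\notin T$. Given $s,s'\in V(k_v)=\cV(\cO_v)$, we may thus find
$c\in\cV(\cO_v)$ with $(s,s',c)\in\cU(\cO_v)$. It follows
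from~\eqref{eq:Omega} that $s$ and $s'$ are linked.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
By Lemma~\ref{lem:linked} and compactness, $V(\Ad_k)$ is covered by
finitely many open sets $\cW=\prod_v\cW_v$ such that, for each $v$, any
two points of $\cW_v$ are linked. Suppose that $s\in S\cap\cW$ and let
$(s_v')_v\in\cW$. For each $v$ there are $a_v,a_v'\in\Omega_v$ with
\[
 s_v'=a_v'\circ(a_v\circ s),
\]
where both compositions are along transversal lines. Given a finite set
of places, choose $a,a'\in S_0$ very close to $a_v,a_v'$ at each of them.
Then $a'\circ(a\circ s)$ is defined, lies in $S$, and is as close as we
please to $s_v'$ at those places.
\end{proof}

\section{Proofs of the main theorems}\label{sec:deduction}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
By Theorem~\ref{thm:field} we may apply Proposition~\ref{prop:cover} with
$S_0=S$. It shows that the closure of $S$ is the union of those sets
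$\cW$ which meet $S$.
\end{proof}

For the remaining results we need a suitable finite set with which to
start.

\begin{lemma}\label{lem:seed}
Let $K$ be a finitely generated field of characteristic zero, and suppose
that $V(K)\neq\emptyset$. Then there is a finite set
$\Sigma_0\subset V(K)$ such that every secant-closed subset of $V(K)$
containing $\Sigma_0$ is Zariski dense and tangent-closed over $K$.
\end{lemma}

\begin{proof}
A smooth cubic surface with a rational point is unirational~\cite{Kollar},
and so $V(K)$ is Zariski dense. Choose distinct $x,y\in V^\circ(K)$. The
infinite group $G_x(K)$ has finite torsion, since it embeds in the
multiplicative group of a finitely generated field. We may therefore
choose a finite set $D\subset(P_x\setminus A_x)(K)$ of at least eight
points, two of which differ by an element of infinite order in $G_x(K)$.
On enlarging $D$, we may assume that its cross-ratios generate $K$.
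Choose $D'\subset(P_y\setminus A_y)(K)$ in the same way, and put
\[
 \Sigma_0=\{x,y\}\cup\tau_x(D)\cup\tau_y(D').
\]
By Lemma~\ref{lem:words}(i), a secant-closed set $S\supset\Sigma_0$ meets
both $C_x$ and $C_y$ in infinite sets. It is then Zariski dense, by
Lemma~\ref{lem:dominant}. Since $D\subset D_x$, the field of $S$ is $K$,
and Theorem~\ref{thm:field} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MW}]
We may assume that $V(k)\neq\emptyset$. Take $\Sigma_0$ from
Lemma~\ref{lem:seed} and apply Proposition~\ref{prop:cover} with
$S_0=\langle\Sigma_0\rangle$. Form $\Sigma$ by adding to $\Sigma_0$ one
rational point from each set $\cW$ that contains one. The closure of
$\langle\Sigma\rangle$ contains every such $\cW$, and hence it contains
$V(k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
We may again assume that $V(K)\neq\emptyset$. Suppose that the finite set
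$\Sigma$ generates $V(K)$ by secants and tangents. With $\Sigma_0$ as in
Lemma~\ref{lem:seed}, the set $\langle\Sigma\cup\Sigma_0\rangle$ is
closed under both operations, and so it equals $V(K)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
Suppose that $x,y,z$ span a plane which cuts out a smooth curve $E$.
Define points on $E$ by $x^{(0)}=x$ and $x^{(j+1)}=(x^{(j)})^*$. Consider
the condition that $x^{(0)},\dots,x^{(16)}$ are distinct, and that each
triple $x^{(j)},y,z$ with $j\leq15$ consists of distinct points with
$2(x^{(j)}+y+z-h)\neq0$. This holds for a general triple on any smooth
plane section, and so on a dense open set $U_3\subset V^3$.

If $(x,y,z)\in U_3(\QQ)$, then Lemma~\ref{lem:words} shows that
$\langle x,y,z\rangle$ is a coset of a subgroup of $\Pic^0(E)(\QQ)$ with
at least $17$ elements. By Mazur's theorem~\cite{Mazur}, the torsion
subgroup of an elliptic curve over $\QQ$ has order at most $16$. Hence
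this coset is infinite.

Let $U$ be the set of non-coplanar quadruples with $x_1\in V^\circ$, such
that $(x_1,x_2,x_3)$ and $(x_1,x_2,x_4)$ lie in $U_3$. For a rational
point of $U$, the set $S$ is Zariski dense in two distinct smooth plane
sections, and so it is Zariski dense in $V$ by Lemma~\ref{lem:dominant}.
Theorem~\ref{thm:field} shows that it is tangent-closed over $\QQ$. In
particular it contains $\tau_{x_1}(P_{x_1}(\QQ))$. Since $\tau_{x_1}$ is
birational onto its image and is given by cubic forms, this accounts for
$\gg B^{2/3}$ points of height at most $B$. Finally, by
Theorem~\ref{thm:open}, the set $S$ is dense in
$\prod_{p\nmid N}V(\QQ_p)$ for some positive integer $N$. We may take $N$
to be divisible by the primes of bad reduction, and the last assertion
then follows from Hensel's lemma.
\end{proof}

\end{document}
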